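# Short proofs of the Gromov–Guth embedding estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov and Guth extended the Kolmogorov–Barzdin theorem on thick embeddings from graphs to simplicial complexes. We give short proofs of both halves of their theorem. The embedding is given by one formula in barycentric coordinates and has the optimal order of size, with no logarithmic loss. The lower bound follows from the van Kampen–Flores theorem by two averaging arguments. An independent last section gives short proofs of the other two principal theorems of their paper, on retraction thickness and knot distortion.

## 1. Introduction

All complexes are finite and all simplices are closed. A complex has *degree at most $L$* if each vertex lies in at most $L$ simplices. A continuous map $f:X\to\mathbb R^n$ is *thick* if $\operatorname{dist}(f(\sigma),f(\tau))\ge1$ for all disjoint simplices $\sigma,\tau$ of $X$.

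**Theorem 1.** *Let $k\ge1$ and $n\ge 2k+1$.*

*(a) Every $k$-complex with $N$ simplices and degree at most $L$ has a thick embedding into a ball in $\mathbb R^n$ of radius $C(n)(LN)^{1/(n-k)}$.*

*(b) For every $\varepsilon>0$ there are $k$-complexes of degree at most $L(k,\varepsilon)$, with $N\to\infty$ simplices, such that the $1$-neighbourhood of any thick image in $\mathbb R^n$ has volume at least $c(n,\varepsilon)N^{\frac n{n-k}-\varepsilon}$. In particular, any ball containing the image has radius at least $c'(n,\varepsilon)N^{\frac1{n-k}-\varepsilon}$.*

This contains the generalization of the Kolmogorov–Barzdin theorem proved in [GG] (Theorem 2 of its introduction, stated in detail as Theorems 2.1 and 2.2).

### Previous work

Kolmogorov and Barzdin [KB] treated graphs in $\mathbb R^3$. The appendix by Guth and Portnoy to [BH] gives the sharp upper bound for graphs in $\mathbb R^n$.

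Gromov and Guth proved (a) with radius $C(n,L)N^{1/(n-k)}(\log N)^{2k+2}$. They take a random linear map, bound its congestion, subdivide it at unit scale, and perturb it using quantitative general position.

Portnoy [Po] removed the logarithm. He constructs "sparse maps" by nested inductions over the skeleta and over a tightness parameter. Following a remark of Manin, he then perturbs them to thick maps. His estimate for the sparseness constant is a power of $L$ whose exponent is a tower of height $n^2$.

The proof of (b) in [GG] combines Gromov's width-and-filling theorem, the Federer–Fleming deformation theorem and Falconer's slicing estimate. The $\varepsilon$ can now be removed by using the much deeper bounded-degree topological expanders of Evra and Kaufman [EK]. We do not reprove that improvement.

### What is new

The contribution is the proofs, together with the explicit dependence on $L$ in (a).

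* For (a), we label the vertices with integers and write down a map that is already thick. There is no induction, congestion estimate or quantitative general position.
* For (b), we use the same grid complexes as [GG] and get the same exponent. A count of crossings in $\mathbb R^{2k}$ replaces all three theorems used there.

The proof of Theorem 1 uses only the following textbook facts.

1. **Local lemma** [EL; AS, Ch. 5]. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose each event has probability at most $P$ and shares variables with at most $\Delta$ events, itself included. If $eP\Delta\le1$, then with positive probability none of the events occurs.
2. **Van Kampen–Flores theorem** [Ma, §5.1]. Under any continuous map from the $k$-skeleton of the $(2k+2)$-simplex to $\mathbb R^{2k}$, some two disjoint faces have intersecting images.
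3. **Simplicial approximation.** For a continuous map $a:Z\to Y$ of complexes, there is a simplicial map $a'$ from a subdivision of $Z$ to $Y$ such that $a(z)$ and $a'(z)$ lie in a common simplex for every $z$.
4. **General position.** If $n\ge2k+1$, every continuous map from a $k$-complex to $\mathbb R^n$ is a uniform limit of piecewise linear embeddings.

## 2. The embedding: proof of Theorem 1(a)

Number the coordinates of $\mathbb R^n$ by $i=0,\dots,n-1$. We give each vertex $v$ labels $p_0(v),\dots,p_{n-1}(v)$ in $\{0,\dots,q-1\}$. Simplices $\sigma,\tau$ *clash at $i$* if $p_i(v)=p_i(w)$ for some vertices $v\in\sigma$ and $w\in\tau$.

**Lemma 2.** *For some $q\le C(n)(LN)^{1/(n-k)}$, the labels can be chosen so that any two disjoint simplices clash at fewer than $n-k$ indices.*

*Proof.* Choose all labels independently and uniformly. A given disjoint pair clashes at $n-k$ or more indices with probability at most
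$$P=2^n\big((k+1)^2/q\big)^{n-k}.$$
This event involves at most $2k+2$ vertices, and each vertex is involved in at most $LN$ pairs. So the local lemma applies with $\Delta=(2k+2)LN$ as soon as $q\ge (k+1)^2(e2^n\Delta)^{1/(n-k)}$. ∎

### The map

For $x\in X$, let $t_v(x)$ be the barycentric coordinates of $x$, scaled to have sum $(k+1)n^2$. At most $k+1$ of them are nonzero, and the largest is at least $n^2$.

Call the integers $m=0,\dots,n^2-1$ *steps*, and let
$$r_m(t)=\min\{1,\max\{0,t-m\}\}$$
be the ramp that rises from $0$ to $1$ on $[m,m+1]$. The *diagonal* steps are $d_i=in+i$, for $0\le i<n$. Put $B=k+2$ and define a continuous map $f:X\to[0,B^nq]^n$ by
$$
\boxed{\;f_i(x)=\underbrace{\sum_{j=0}^{n-1}B^j\sum_v r_{jn+i}\big(t_v(x)\big)}_{c_i(x)}\;+\;B^n\,\underbrace{\max_v\; p_i(v)\,r_{d_i}\big(t_v(x)\big)}_{\ell_i(x)}\;}
$$
Each inner sum is at most $k+1=B-1$, so $0\le c_i\le B^n-1$.

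As a coordinate $t_v$ passes through step $m$, it moves only the coordinate $m \bmod n$ of $f$. The low digits $c_i$ record roughly where $x$ sits in its simplex. The high digit $\ell_i$ records a label.

Routing along coordinate directions goes back to [KB] and is also the basis of [Po]. The use of $2k+1$ staircase functions, all but $k$ of them constant near a given point, is borrowed from Kolmogorov's superposition theorem [Ko].

**Lemma 3.** *With the labels of Lemma 2, the map $f$ is thick.*

*Proof.* Let $\sigma,\tau$ be disjoint, let $x\in\sigma$ and $y\in\tau$, and suppose $|f(x)-f(y)|<1$. Let $a_0\ge\dots\ge a_k$ be the $k+1$ largest of the numbers $t_v(x)$. Define $b_0\ge\dots\ge b_k$ in the same way for $y$.

Call a step $m$ *active* if some $a_u$ or $b_u$ lies in the open interval $(m,m+1)$. Since $a_0,b_0\ge n^2$, at most $2k$ steps are active. If $m$ is inactive, then $r_m(t_v(x))$ equals $1$ when $t_v(x)>m$ and equals $0$ otherwise. The same holds for $y$.

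*First, we compare the positions of $x$ and $y$.* Since $2k<n$, some residue class $i$ modulo $n$ contains no active step. Then $f_i(x)$ and $f_i(y)$ are integers, so they are equal. Comparing their lowest $n$ digits in base $B$ gives
$$\#\{u:a_u>m\}=\#\{u:b_u>m\}$$
for every step $m\equiv i \pmod n$. Both lists are sorted, so
$$a_u>m\iff b_u>m\qquad\text{for all $u$ and all steps } m\equiv i \pmod n. \tag{1}$$

*Next, at most $k$ diagonal steps are active.* Suppose that $a_u\in(d_j,d_j+1)$ and $b_u\in(d_{j'},d_{j'}+1)$ with $j\ne j'$, say $j<j'$. There are more than $n$ steps $m$ with $d_j<m\le d_{j'}$, so one of them is congruent to $i$. It satisfies $a_u<m<b_u$, contrary to (1). Thus each of the $k$ pairs $(a_u,b_u)$ with $1\le u\le k$ activates at most one diagonal step.

*Finally, every inactive diagonal step gives a clash.* Let $d_j$ be inactive. Then the values $r_{d_j}(t_v(x))$ are $0$ or $1$, and at least one is $1$. Hence $\ell_j(x)=p_j(v)$ for some vertex $v\in\sigma$. Likewise $\ell_j(y)=p_j(w)$ for some vertex $w\in\tau$. If these integers differed, we would have
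$$|f_j(x)-f_j(y)|\ge B^n-(B^n-1)=1.$$
So $\sigma$ and $\tau$ clash at $j$.

Therefore they clash at $n-k$ or more indices, contrary to Lemma 2. ∎

Any embedding uniformly within $1/2$ of $2f$ is thick and lies in a ball of radius $\sqrt n\,B^nq+1$. Such embeddings exist by general position. This proves Theorem 1(a). ∎

## 3. The lower bound: proof of Theorem 1(b)

Fix an integer $D>k$ with $2k/D\le\varepsilon$. For an integer $S\ge1$, let $Y$ be the barycentric subdivision of the unit cubical grid on $[0,S]^D$, and let $X$ be the $k$-skeleton of $Y$. Then $X$ has $N\asymp S^D$ simplices, and its degree is at most some $L=L(D)$. In this section, implied constants depend only on $n$ and $D$.

For a continuous map $g:X\to\mathbb R^{2k}$, let $\operatorname{cr}(g)$ be the number of ordered pairs $(\sigma,\tau)$ of simplices with $g(\sigma)\cap g(\tau)\neq\emptyset$. The simplices need not be disjoint or distinct.

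We bound this number from both sides. The first bound adapts Leighton's averaging method for crossing numbers [Le]; see [HNS] for the corresponding double count for complete complexes. The second adapts Buck and Simon's bound for the crossing number of a thick knot [BS].

**Lemma 4.** *Every continuous $g:X\to\mathbb R^{2k}$ has $\operatorname{cr}(g)\gtrsim S^{2(D-k)}$.*

*Proof.* Let $Z$ be the $k$-skeleton of the $(2k+2)$-simplex. Send its vertices to independent uniform points of $[0,S]^D$, and extend affinely to a map $a:Z\to Y$. For a face $\alpha$ of $Z$ and a simplex $\sigma$ of $X$, let $E(\alpha,\sigma)$ be the event that $\operatorname{dist}(a(\alpha),\sigma)\le\sqrt D$. We claim that
$$\Pr E(\alpha,\sigma)\lesssim S^{k-D}. \tag{2}$$

Choose $\lesssim S^k$ points forming a $(1/S)$-net of $\alpha$ in the $\ell^1$ metric on barycentric coordinates. If the event occurs, some net point $z$ has $a(z)$ within $3\sqrt D$ of a fixed vertex of $\sigma$. Now fix a net point $z$. One vertex of $\alpha$ has weight at least $1/(k+1)$ in $z$. Conditionally on the images of the other vertices, $a(z)$ is uniform on a cube of side at least $S/(k+1)$. So it lands in the given ball with probability $\lesssim S^{-D}$. Summing over the net proves (2).

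For any outcome $a$, take a simplicial approximation $a'$. It maps $Z$ into $X$ and stays within $\sqrt D$ of $a$. Apply the van Kampen–Flores theorem to $g\circ a'$. It gives disjoint faces $\alpha,\beta$ and points $z\in\alpha$, $z'\in\beta$ with $g(a'(z))=g(a'(z'))$. Choose simplices $\sigma\ni a'(z)$ and $\tau\ni a'(z')$ of $X$. Then $(\sigma,\tau)$ is counted by $\operatorname{cr}(g)$, and both $E(\alpha,\sigma)$ and $E(\beta,\tau)$ occur.

For fixed $\sigma,\tau$ and fixed disjoint $\alpha,\beta$, these two events are independent. A union bound and (2) give $1\lesssim\operatorname{cr}(g)\,S^{2(k-D)}$. ∎

**Lemma 5.** *Let $f:X\to\mathbb R^n$ be thick, and let $W$ be the volume of the $1$-neighbourhood of $f(X)$. Then some linear map $A:\mathbb R^n\to\mathbb R^{2k}$ satisfies $\operatorname{cr}(A\circ f)\lesssim W^{2(n-k)/n}$.*

*Proof.* Tile $\mathbb R^n$ by the cubes $Q_u=\frac1n(u+[0,1]^n)$, $u\in\mathbb Z^n$, which have diameter less than $1$. Let $U$ be the set of $u$ for which $Q_u$ meets $f(X)$. Then $|U|\lesssim W$.

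By thickness, the simplices whose images meet a given cube intersect pairwise, so there are at most $(k+1)L$ of them. Hence
$$\operatorname{cr}(A\circ f)\lesssim\#\{(u,w)\in U^2: A(Q_u)\cap A(Q_w)\ne\emptyset\}.$$

Choose the entries of $A$ independently and uniformly in $[-1,1]$. If $A(Q_u)$ meets $A(Q_w)$, then each of the $2k$ independent coordinates of $A(u-w)$ lies in $[-n,n]$. For $u\ne w$, this has probability at most $(n/\|u-w\|_\infty)^{2k}$.

Fix $u$ and split the sum over $w$ at distance $\rho=|U|^{1/n}$. Since $n>2k$, the expected number of $w\in U$ for which $A(Q_w)$ meets $A(Q_u)$ is
$$\lesssim 1+\sum_{1\le s\le\rho}s^{n-1-2k}+|U|\rho^{-2k}\lesssim |U|^{1-2k/n}.$$
Summing over $u$ shows that some $A$ satisfies the required bound. ∎

Lemmas 4 and 5 give
$$W\gtrsim S^{(D-k)\frac n{n-k}}\asymp N^{(1-\frac kD)\frac n{n-k}}\ge N^{\frac n{n-k}-\varepsilon},$$
because $n/(n-k)<2$. If $f(X)$ lies in a ball of radius $R$, then $R\ge1/2$, so $W\lesssim R^n$. This completes the proof of Theorem 1. ∎

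## 4. The two hyperbolic theorems

This section is independent of §§2–3. Let $M$ be a closed connected hyperbolic manifold of dimension $k\ge3$, with volume $V$ and Cheeger constant
$$h=\inf_{E\subset M}\frac{\operatorname{area}\partial E}{\min(\operatorname{vol}E,\;V-\operatorname{vol}E)}.$$
Implied constants now depend only on dimensions.

**Theorem 6** ([GG, Theorem 3.2]). *Suppose $M$ is embedded in $\mathbb R^n$, and its $T$-neighbourhood has volume $W$ and retracts to it. Then $WT^{-n}\gtrsim(hV)^{n/(n-1)}$.*

The *conformal length* of a piecewise smooth knot $K\subset\mathbb R^3=S^3\setminus\{\infty\}$ is
$$\lambda=\sup_{x,r}\,r^{-1}\operatorname{length}(K\cap B(x,r))\ge1.$$
Its *distortion* $\delta$ is the supremum of the ratio of distance along $K$ to Euclidean distance. All of $K\cap B(x,r)$ lies within arclength $2r\delta$ of any one of its points, so $\lambda\le4\delta$.

**Theorem 7** ([GG, Theorem 4.2], where $d=3$). *If $k=3$ and $F:M\to S^3$ is a $d$-fold cover branched over $K$, then $4\delta\ge\lambda\gtrsim hV/d$.*

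The statements for arithmetic manifolds in [GG] are the case $h\gtrsim1$.

As in [GG], hyperbolicity enters through straightening. For Theorem 6, an ordering of grid cubes replaces the nerve and Falconer's estimate. For Theorem 7, we follow one shrinking sequence of boxes, an idea of Pardon [Pa]. This replaces the global triangulation of $S^3$ and its map to a tree.

We use two standard facts [BP, Chs. C and D].

* Geodesic straightening of singular simplices in $M$ is a chain map, chain homotopic to the identity. Straight $j$-simplices have $j$-volume $\lesssim1$ for $j\ge2$.
* By the Margulis lemma, $M$ contains an embedded ball whose radius depends only on $k$. Taking $E$ to be the concentric ball of half the radius gives $h\lesssim1$.

### 4.1. The volume of a chain

All chains are singular chains modulo $2$, and $|c|$ is the number of simplices in $c$.

Let $c$ be a $k$-chain in $M$. The straightened simplices of $\partial c$ cover a polyhedron of area $\lesssim|\partial c|$, since $k-1\ge2$. At a point $y$ outside this polyhedron, the straightening of $c$ has a degree in $H_k(M,M\setminus y;\mathbb Z_2)=\mathbb Z_2$. This degree is locally constant in $y$, additive in $c$, and zero off the straightened simplices of $c$.

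Let $\mu(c)$ be the volume of the set where the degree is $1$. These observations and the definition of $h$ give:

* **(A)** $\mu(c+c')\le\mu(c)+\mu(c')$ and $\mu(c)\lesssim|c|$.
* **(B)** A cycle has $\mu=V$ if it represents $[M]$, and $\mu=0$ otherwise.
* **(C)** $\min(\mu(c),V-\mu(c))\lesssim|\partial c|/h$.

### 4.2. Proof of Theorem 6

Scale so that $T=1$, and let $\pi$ be the retraction. Tile $\mathbb R^n$ by a grid of cubes of diameter $1/2$. Let $\nu\lesssim W$ be the number of cubes meeting $M$. Their union lies in the domain of $\pi$. Subdivide this union barycentrically, and represent the class of $M$ in it by a simplicial cycle $z$. Then $\pi z$ represents $[M]$.

Put $m=\lceil\nu^{1/n}\rceil$ and group the grid into blocks of $m\times\dots\times m$ cubes. By averaging over translates of the blocks, we may assume that at most $2n\nu/m$ of our cubes touch the boundary of their block.

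List our cubes as $Q_1,\dots,Q_\nu$, block by block, and layer by layer within each block. Let $z_j$ be the part of $z$ contained in $Q_1\cup\dots\cup Q_j$.

Since $z$ is a cycle, each simplex of $\partial z_j$ lies in $Q_a\cap Q_b$ for some $a\le j<b$. If these two cubes lie in different blocks, then $Q_a$ touches the boundary of its block. Otherwise $Q_a$ lies in the block of $Q_j$, in the same layer as $Q_j$ or the preceding one. Hence
$$|\partial z_j|\lesssim \nu/m+m^{n-1}\lesssim\nu^{(n-1)/n}.$$

By (A) and (B), the numbers $\mu(\pi z_j)$ pass from $0$ to $V$ in steps of size $\lesssim1$. So one of them is $V/2+O(1)$, and (C) gives
$$hV\lesssim\nu^{(n-1)/n}+h\lesssim W^{(n-1)/n}.\qquad∎$$

### 4.3. Proof of Theorem 7

**Boxes.** Start with an axis-parallel cube $Q_0$ containing $K$ in its interior. We repeatedly cut boxes into two *children*.

If $Q$ has longest side $s$, then $K\cap Q$ has length at most $\lambda s$. By averaging, some plane perpendicular to this side, through its middle third, meets $K\cap Q$ in at most $3\lambda$ points. Cut along such a plane. Choose it generically, so that $K$ crosses the faces of the children transversally and misses their edges.

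The ratio of longest to shortest side stays at most $3$, and each cut multiplies volume by at most $2/3$. So diameters tend to zero along every sequence of descendants. Each face of a box lies in $\partial Q_0$ or in a single cutting rectangle. It therefore contains at most $3\lambda$ points of $K$, which we call *punctures*.

**The volume of a box.** On each face of $Q$ normal to the $x_i$-axis, draw a segment across the face through every puncture, parallel to the $x_{i+1}$-axis (indices modulo $3$). This divides $\partial Q$ into rectangles. Taking their corners and the punctures as vertices gives a cell structure with $\lesssim\lambda$ cells.

A *mesh* for $Q$ is a triangulation $\mathcal T$ of $\partial Q$ that subdivides this cell structure. We always order vertices lexicographically, so that simplices become singular simplices.

The punctures are vertices, so each edge and each triangle of $\mathcal T$ has $d$ lifts to $M$. The sum $z_{\mathcal T}$ of the lifted triangles is a fundamental cycle of the boundary of the manifold $F^{-1}(Q)$. Choose a chain $w$ in $F^{-1}(Q)$ with $\partial w=z_{\mathcal T}$, and put
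$$\mu(Q,\mathcal T)=\mu(w).$$
Two choices of $w$ differ by a cycle that misses a point of $M$. So (A) and (B) show that this number is well defined.

For two meshes of the same box,
$$|\mu(Q,\mathcal T)-\mu(Q,\mathcal T')|\lesssim d\,(|\mathcal T|+|\mathcal T'|). \tag{3}$$
To see this, give $\partial Q\times[0,1]$ the product cell structure, with $\mathcal T$ on the bottom and $\mathcal T'$ on the top. Cone off the vertical $2$-cells from interior points, and then the $3$-cells. The resulting triangulation has $\lesssim|\mathcal T|+|\mathcal T'|$ simplices, and the vertical segments over the punctures are edges. Lift it to $F^{-1}(\partial Q)\times[0,1]$ and project to $F^{-1}(\partial Q)$. We obtain a chain with boundary $z_{\mathcal T}+z_{\mathcal T'}$ and with $\lesssim d(|\mathcal T|+|\mathcal T'|)$ simplices. Adding it to $w$ and using (A) proves (3).

Let $\mu(Q)$ be the value for the mesh obtained by coning each rectangle from its centre. This mesh has $\lesssim\lambda$ triangles, so (C) gives
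$$\min(\mu(Q),V-\mu(Q))\lesssim d\lambda/h. \tag{4}$$

**Subadditivity.** Let $Q',Q''$ be the children of $Q$. Superimpose the three cell structures on $\partial Q'\cup\partial Q''$. The segments drawn on any one face are parallel, so there are still $\lesssim\lambda$ cells.

Coning off the rectangles gives meshes $\mathcal T,\mathcal T',\mathcal T''$ for $Q,Q',Q''$, each of size $\lesssim\lambda$. They satisfy $z_{\mathcal T}=z_{\mathcal T'}+z_{\mathcal T''}$. The sum of the chains chosen for $Q'$ and $Q''$ is therefore an admissible chain for $Q$. By (A) and (3),
$$\mu(Q)\le\mu(Q')+\mu(Q'')+O(d\lambda). \tag{5}$$

**The first box is large.** Cone the mesh of $Q_0$ to $\infty$ and lift. This adds $O(d)$ simplices to $w$ and produces a cycle. The cycle covers generic points outside $F^{-1}(Q_0)$ once, so it represents $[M]$. Hence $\mu(Q_0)\ge V-O(d)$.

If $\mu(Q_0)\le V/2$, then $V\lesssim d$, and the theorem follows from $h\lesssim1\le\lambda$. So assume $\mu(Q_0)>V/2$.

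**Descent.** Starting from $Q_0$, pass to a child with $\mu>V/2$ for as long as there is one.

This process stops. Otherwise the boxes shrink to a point $y$. For any small $\eta>0$, their preimages eventually lie in the disjoint convex $\eta$-balls about the at most $d$ points of $F^{-1}(y)$. Straightening keeps simplices inside these balls, so $\mu$ tends to $0$, a contradiction.

We therefore reach a box with $\mu(Q)>V/2$ and $\mu(Q'),\mu(Q'')\le V/2$. By (5) and (4),
$$V\le\big(V-\mu(Q)\big)+\mu(Q')+\mu(Q'')+O(d\lambda)\lesssim d\lambda/h+d\lambda.$$
Since $h\lesssim1$, this gives $hV\lesssim d\lambda$. ∎
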